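\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\bp}{\mathbf p}
\newcommand{\bt}{\mathbf t}
\newcommand{\one}{\mathbf 1}

\title{The Erd\H os--Kleitman conjecture for biased measures\\ via a sharp inequality for disjoint occurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H os and Kleitman conjectured in 1974 that a maximal family of sets with no $s$ pairwise disjoint members misses at most a $2^{-(s-1)}$ fraction of the cube. We prove the exact analogue for every product measure that omits each element with probability at most $1/6$, for all $s$, and we determine the extremal families. The theory of $t$-intersecting families gives this bound only up to bias $1/s$. The proof rests on a new inequality. If $\F$ is increasing and $\nu(X)$ is the largest number of pairwise disjoint members of $\F$ inside $X$, then
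$$
\E_{X\sim\mu_p}\bigl[p^{-\nu(X)}\bigr]\cdot\mu_t\bigl(2^{[n]}\setminus\F\bigr)\le1
\qquad\text{for } p\le\frac16,\quad t=\frac{1-p}{2-p}.
$$
We also deduce an Erd\H os--Ko--Rado theorem for sets that contain a maximum matching, with a linear threshold independent of the size of the matching. The original conjecture, for the uniform measure, remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

A family $\F$ of nonempty subsets of $[n]$ is \emph{$s$-saturated} if it has no $s$ pairwise disjoint members, but adding any other nonempty set creates $s$ such members. The $2$-saturated families are the maximal intersecting families. They all have size $2^{n-1}$, and Chang, Liu and Liu~\cite{CLL} recently proved Chv\'atal's conjecture by showing that, under any decreasing weight, none of them outweighs the best star (see also~\cite{EFF,Keevash}). For $s\ge3$ even the minimum size is unknown. Erd\H os and Kleitman~\cite{EK} conjectured in 1974 that an $s$-saturated family has at least $(1-2^{-(s-1)})2^n$ members. This is the size of
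$$
\F_T=\{A\subseteq[n]:A\cap T\ne\varnothing\},\qquad |T|=s-1.
$$

We prove the conjectured bound for sufficiently biased product measures.

\begin{theorem}\label{thm:EK}
Let $s\ge2$ and $n\ge s-1$, and let $\F\subseteq2^{[n]}$ be $s$-saturated. Let $\frac16\ge p_1\ge\dots\ge p_n>0$, and let $A$ be a random set that omits each $i\in[n]$ independently with probability $p_i$. Then
$$
\Prb[A\in\F]\ge1-p_1p_2\cdots p_{s-1}.
$$
Equality holds if and only if $\F=\F_T$ for an $(s-1)$-set $T$ with $\prod_{i\in T}p_i=p_1\cdots p_{s-1}$.
\end{theorem}

The Erd\H os--Kleitman conjecture is the same inequality with every $p_i$ equal to $1/2$. We do not prove that case, nor do we improve the known bounds in it. When all $p_i$ equal $p$, the inequality becomes stronger as $p$ grows, by a standard monotonicity property of increasing events~\cite[Theorem~2.38]{Grimmett}. The conjecture therefore asks for the range $p\le1/2$, and Theorem~\ref{thm:EK} gives the range $p\le1/6$.

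Previously the exact bound was available only in a range that shrinks with $s$. The complements of the sets missing from $\F$ form an $(s-1)$-intersecting family. Hence the bound for $p\le1/s$ follows from the measure version of the theorems of Wilson~\cite{Wilson} and Ahlswede and Khachatrian~\cite{AK}; see Friedgut~\cite{Friedgut}. For larger $p\le 1/2$, Frankl's random walk method (see~\cite{FT}) gives the bound with a loss of the exponential factor $(1-p)^{-(s-1)}$. At $p=1/2$, Buci\'c, Letzter, Sudakov and Tran~\cite{BLST} proved that $|\F|\ge(1-1/s)2^n$. Ge, Wang and Xu~\cite{GWX} recently replaced $s$ in this estimate by $s+\Omega((s-2)\log n/n)$.

We work with a condition that is stronger than being $k$-intersecting. A \emph{transversal} of a family $\U$ is a set that meets every member of $\U$. Call $\U$ \emph{$k$-split} if every member of $\U$ contains $k$ pairwise disjoint transversals of $\U$. A family is $1$-split exactly when it is intersecting. For another example, take any family of nonempty sets with matching number $k$; the sets that contain one of its maximum matchings form a $k$-split family. Write $\mu_\bp$ for the law of the random set that \emph{contains} each $i$ independently with probability $p_i$.

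\begin{theorem}\label{thm:split}
Let $1\le k\le n$ and $\frac16\ge p_1\ge\dots\ge p_n>0$. If $\U\subseteq2^{[n]}$ is $k$-split, then
$$
\mu_\bp(\U)\le p_1p_2\cdots p_k.
$$
Equality holds if and only if $\U=\{X:T\subseteq X\}$ for a $k$-set $T$ with $\prod_{i\in T}p_i=p_1\cdots p_k$.
\end{theorem}

For $k=1$ the inequality holds whenever $p_1\le1/2$, by a theorem of Fishburn, Frankl, Freed, Lagarias and Odlyzko~\cite{FFFLO}. Theorem~\ref{thm:split} has the following consequence for uniform families.

\begin{cor}\label{cor:uniform}
Let $1\le k\le m\le n$ and $n-k\ge24(m-k)$. Every $k$-split family $\U\subseteq\binom{[n]}m$ satisfies
$$
|\U|\le\binom{n-k}{m-k}.
$$
In particular, in this range a $(k+1)$-saturated family misses at most $\binom{n-k}{m-k}$ sets of size $n-m$.
\end{cor}

Both bounds are attained. For families that are only $k$-intersecting, the corresponding threshold is $n\ge(k+1)(m-k+1)$; see~\cite{AK,Wilson}.

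All these results come from one inequality about a general increasing family $\F$. A \emph{matching} is a collection of pairwise disjoint sets. For a nonempty set $A$, put $p(A)=\max_{i\in A}p_i$, and define
$$
W_\F(X)=\max\Bigl\{\prod_{A\in\mathcal M}\frac1{p(A)}\;:\;\mathcal M\subseteq\F\text{ is a matching of subsets of }X\Bigr\}.
$$
The empty matching is allowed, so $W_\F\ge1$. If all $p_i$ equal $p$, then $W_\F(X)=p^{-\nu(X)}$, where $\nu(X)$ is the largest number of disjoint members of $\F$ inside $X$. We say that $\F$ is \emph{generated by singletons} if all its minimal members are singletons. This includes the case $\F=\varnothing$.

\begin{theorem}\label{thm:main}
Let $V$ be a finite set, and let $\F\subseteq2^V$ be increasing with $\varnothing\notin\F$. For $i\in V$, let $0<p_i\le\frac16$ and $t_i=\frac{1-p_i}{2-p_i}$. Then
\begin{equation}\label{eq:main}
\E_{X\sim\mu_\bp}\bigl[W_\F(X)\bigr]\cdot\mu_\bt\bigl(2^V\setminus\F\bigr)\le1.
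\end{equation}
Equality holds if and only if $\F$ is generated by singletons.
\end{theorem}

The value of $t_i$ is chosen so that Lemma~\ref{lem:decouple} below gives
\begin{equation}\label{eq:folded}
\E_{X\sim\mu_\bp}\bigl[W_\F(X)\,\one_{\{V\setminus X\notin\F\}}\bigr]
\le\E_{X\sim\mu_\bp}\bigl[W_\F(X)\bigr]\cdot\mu_\bt\bigl(2^V\setminus\F\bigr).
\end{equation}
If $\F$ is the family of transversals of a nonempty $k$-split family $\U$, then the left-hand side is at least $\mu_\bp(\U)/(p_1\cdots p_k)$. This gives Theorem~\ref{thm:split}.

\paragraph{Relation to earlier inequalities.}
The inequality of van den Berg and Kesten~\cite{BK} bounds the probability that $X$ contains $k$ disjoint members of $\F$ by $\mu_\bp(\F)^k$. Talagrand~\cite{Tal94} and Reimer~\cite{Reimer} proved versions that compare $X$ with its complement, and one of the two proofs in~\cite{BLST} is based on these. Baron and Kahn~\cite{BaronKahn} bounded the number of disjoint occurrences in a list of events by a sum of independent Bernoulli variables. Inequality~\eqref{eq:main} has a different shape: it multiplies an exponential moment by the probability of the complementary event. It is modelled on Talagrand's concentration inequalities in product spaces~\cite{Tal95}, and the induction on two sections of $\F$ is borrowed from there. That induction does not give the sharp constant on its own, so we combine it with an entropy count over all coordinates.

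\paragraph{Proof overview.}
Suppose that $\F$ is a minimal counterexample to Theorem~\ref{thm:main}. A singleton member multiplies the two factors in~\eqref{eq:main} by reciprocal amounts, so we may assume that $\F$ has none. Each factor is the normalizing constant of a probability measure: $\pi$ is $\mu_\bp$ reweighted by $W_\F$, and $\rho$ is $\mu_\bt$ conditioned to avoid $\F$. Let $x_i$ and $y_i$ be the probabilities that $i$ is present under $\pi$ and $\rho$. Applying the theorem to the deletion and to the link of $i$ gives
$$
(1-x_i)(1-y_i)\le(1-p_i)(1-t_i)\qquad\text{and}\qquad x_iy_i\le p_it_i.
$$
These inequalities leave two possibilities. Either the coordinate $i$ is irrelevant, or the two marginals have changed places, meaning that $x_i\ge t_i$ and $y_i\le p_i$.

One coordinate of the second kind is no contradiction, but in a minimal counterexample every coordinate is of this kind. Both $\pi$ and $\rho$ are then far from their reference measures in relative entropy. The weight $W_\F$ would have to pay for this distance, and it is too small to do so, because each member of $\F$ uses at least two elements.

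\medskip
\noindent\emph{Organization.}
Section~\ref{sec:prelim} fixes notation and states the standard tools. Section~\ref{sec:proofs} proves Theorems~\ref{thm:main} and~\ref{thm:split}. Section~\ref{sec:EK} deduces Theorem~\ref{thm:EK} and Corollary~\ref{cor:uniform}. Section~\ref{sec:sharp} shows that Theorem~\ref{thm:split} fails at bias $1/2$ and discusses the connection with Chv\'atal's conjecture.

\section{Preliminaries}\label{sec:prelim}

We write $X+i$ for $X\cup\{i\}$ and $V-i$ for $V\setminus\{i\}$. The symbols $\mu_\bp$ and $\mu_\bt$ also denote the restrictions of these measures to a smaller ground set, and $\mu_p$ is the measure with all biases equal to $p$. Logarithms are natural.

For an increasing family $\F\subseteq2^V$ and $i\in V$, the \emph{deletion} and the \emph{link} of $i$ are
$$
\F_0=\{A\subseteq V-i:A\in\F\},\qquad \F_1=\{A\subseteq V-i:A+i\in\F\}.
$$
Both are increasing families on $V-i$, and $\F_0\subseteq\F_1$. Moreover, $\varnothing\in\F_1$ if and only if $\{i\}\in\F$.

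The relative entropy of a probability measure $\pi$ on $2^V$ with respect to a measure $\mu$ of full support is $D(\pi\|\mu)=\sum_X\pi(X)\log(\pi(X)/\mu(X))$, where $0\log0=0$. Its binary version is
$$
d(x\|p)=x\log\frac xp+(1-x)\log\frac{1-x}{1-p}.
$$
The function $d(\cdot\|p)$ is convex and decreases on $[0,p]$. We use the following standard estimate.

\begin{lemma}\label{lem:entropy}
Let $\mu$ be the product measure on $2^V$ with biases $r_i\in(0,1)$. Let $f:2^V\to[0,\infty)$ have mean $Z>0$ under $\mu$. Put $\pi=f\mu/Z$ and $x_i=\pi(\{X:i\in X\})$. Then
$$
\log Z\le\E_\pi[\log f]-\sum_{i\in V}d(x_i\|r_i).
$$
\end{lemma}

\begin{proof}
By definition, $D(\pi\|\mu)=\E_\pi[\log f]-\log Z$. If $\pi'$ is the product measure with biases $x_i$, then $D(\pi\|\mu)=D(\pi\|\pi')+\sum_id(x_i\|r_i)$. The first term on the right is nonnegative.
\end{proof}

In the \emph{lexicographic order} on $\binom{[n]}m$, a set $A$ precedes $B$ if the least element of $A\triangle B$ lies in $A$. Write $\mathcal A^\uparrow$ for the family of all subsets of $[n]$ that contain a member of $\mathcal A$. We need the Kruskal--Katona theorem in its form for upper shadows.

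\begin{theorem}[Kruskal~\cite{Kruskal}, Katona~\cite{Katona}]\label{thm:KK}
Let $\mathcal A\subseteq\binom{[n]}m$, and let $\mathcal L$ be an initial segment of $\binom{[n]}m$ in the lexicographic order with $|\mathcal L|\le|\mathcal A|$. Then $|\mathcal A^\uparrow\cap\binom{[n]}j|\ge|\mathcal L^\uparrow\cap\binom{[n]}j|$ for every $j$.
\end{theorem}

\section{Proofs of the main results}\label{sec:proofs}

We begin with three lemmas, use them to prove Theorem~\ref{thm:main}, and then derive Theorem~\ref{thm:split}.

\subsection{Auxiliary lemmas}

The first lemma contains everything we need to know about matchings.

\begin{lemma}\label{lem:W}
Let $\F\subseteq2^V$ be increasing with $\varnothing\notin\F$. Let $i\in V$ and $X\subseteq V-i$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item $W_{\F_0}(X)=W_\F(X)\le W_\F(X+i)\le W_\F(X)/p_i$.
\item If $\{i\}\in\F$, then $W_\F(X+i)=W_{\F_0}(X)/p_i$.
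\item If $\{i\}\notin\F$, then $W_\F(X+i)\le W_{\F_1}(X)$.
\item If $\F$ contains no singleton, then $W_\F(Y)\le\prod_{j\in Y}p_j^{-1/2}$ for every $Y\subseteq V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equality and the first inequality in (i) are immediate. Let $\mathcal M$ be a matching that attains $W_\F(X+i)$. At most one $A\in\mathcal M$ contains $i$, and this member satisfies $p(A)\ge p_i$. Removing it leaves a matching inside $X$, which proves the last inequality in (i).

If $\{i\}\in\F$, we can add $\{i\}$ to any matching inside $X$. Together with (i), this proves (ii).

For (iii), replace the member $A\in\mathcal M$ that contains $i$, if there is one, by $A-i$. This set is nonempty, belongs to $\F_1$, and satisfies $p(A-i)\le p(A)$. The other members of $\mathcal M$ belong to $\F_0\subseteq\F_1$. We obtain a matching of $\F_1$ inside $X$ whose weight is at least that of $\mathcal M$.

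For (iv), every $A\in\F$ has two distinct elements $j,l$, and $p(A)^2\ge p_jp_l$. Hence $1/p(A)\le\prod_{j\in A}p_j^{-1/2}$. Multiply this over the members of a matching inside $Y$, and note that the unused elements of $Y$ contribute factors larger than $1$.
\end{proof}

The second lemma gives the two possibilities for a coordinate.

\begin{lemma}\label{lem:swap}
Let $0<p<t<1$, $p\le x\le1$ and $0\le y\le1$. Suppose that
\begin{equation}\label{eq:two}
(1-x)(1-y)\le(1-p)(1-t)\qquad\text{and}\qquad xy\le pt.
\end{equation}
Then either $(x,y)=(p,t)$, or $x\ge t$ and $y\le p$.
\end{lemma}

\begin{proof}
The second inequality gives $y\le pt/x$. Substituting this into the first gives
$$
(1-x)\Bigl(1-\frac{pt}x\Bigr)\le(1-p)(1-t),
$$
which rearranges to $(x-p)(x-t)\ge0$. Since $x\ge p$, either $x=p$ or $x\ge t$. If $x=p$, the two inequalities in~\eqref{eq:two} read $y\ge t$ and $y\le t$. If $x\ge t$, then $y\le pt/x\le p$.
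\end{proof}

The third lemma is the source of the constant $1/6$.

\begin{lemma}\label{lem:numeric}
Let $0<p\le\frac16$ and $t=\frac{1-p}{2-p}$. Then $p<t$, and for all $x\in[t,1]$ and $y\in[0,p]$,
$$
d(x\|p)+d(y\|t)>\frac x2\log\frac1p.
$$
\end{lemma}

\begin{proof}
Put
$$
u=\frac{t(1-p)}{p(1-t)}=\frac{(1-p)^2}p.
$$
The two quantities
$$
1-\frac pt=1-\frac{p(2-p)}{1-p}
\qquad\text{and}\qquad
\frac{\log u}{\log(1/p)}=1-\frac{2\log(1/(1-p))}{\log(1/p)}
$$
decrease as $p$ increases. At $p=1/6$ they equal $19/30$ and $\log(25/6)/\log6$. In particular $p<t$ and $u>1$. Moreover,
\begin{equation}\label{eq:numeric}
\Bigl(1-\frac pt\Bigr)\log u\ge\frac{19}{30}\cdot\frac{\log(25/6)}{\log6}\cdot\log\frac1p>\frac12\log\frac1p.
\end{equation}
The last inequality is equivalent to $5^{19}>6^{17}$, which holds because $5^{19}>1.9\cdot10^{13}$ and $6^{17}<1.7\cdot10^{13}$.

The derivative of $d(\cdot\|p)$ at $t$ is $\log u$. By convexity, $d(x\|p)\ge d(t\|p)+(x-t)\log u$. Since $y\le p<t$, we also have $d(y\|t)\ge d(p\|t)$. Finally, $d(t\|p)+d(p\|t)=(t-p)\log u$. Therefore
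$$
d(x\|p)+d(y\|t)\ge(x-p)\log u\ge x\Bigl(1-\frac pt\Bigr)\log u,
$$
where the second step uses $x\ge t$. Now apply~\eqref{eq:numeric}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Write
$$
Z=\E_{X\sim\mu_\bp}[W_\F(X)],\qquad \alpha=\mu_\bt(2^V\setminus\F).
$$
Both are positive, since $W_\F\ge1$ and $\varnothing\notin\F$. We prove the inequality $Z\alpha\le1$ and its equality case together, by induction on $|V|$. If $\F=\varnothing$, then $Z=\alpha=1$. This covers the case $V=\varnothing$, and from now on we assume that $\F\ne\varnothing$.

For a given $i\in V$, let $Z_0,\alpha_0$ be the same quantities for the deletion $\F_0$ on the ground set $V-i$. When $\{i\}\notin\F$, let $Z_1,\alpha_1$ be those for the link $\F_1$.

Suppose first that $\{i\}\in\F$ for some $i$. Lemma~\ref{lem:W}(i) and (ii) give
$$
Z=(1-p_i)Z_0+p_i\cdot\frac{Z_0}{p_i}=(2-p_i)Z_0.
$$
Every set containing $i$ belongs to $\F$, so $\alpha=(1-t_i)\alpha_0=\alpha_0/(2-p_i)$. Thus $Z\alpha=Z_0\alpha_0$. The minimal members of $\F$ are $\{i\}$ and the minimal members of $\F_0$. Hence $\F$ is generated by singletons if and only if $\F_0$ is, and both assertions follow by induction.

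It remains to show that $Z\alpha<1$ when $\F$ is nonempty and contains no singleton. Suppose instead that
\begin{equation}\label{eq:assume}
Z\alpha\ge1.
\end{equation}
Define two probability measures on $2^V$ by
$$
\pi(X)=\frac{W_\F(X)\,\mu_\bp(X)}Z,\qquad
\rho(Y)=\frac{\one_{\{Y\notin\F\}}\,\mu_\bt(Y)}\alpha.
$$
Let $x_i$ and $y_i$ be the probabilities that $i$ is present under $\pi$ and $\rho$, respectively. We claim that
\begin{equation}\label{eq:swapped}
x_i\ge t_i\quad\text{and}\quad y_i\le p_i\qquad\text{for every }i\in V.
\end{equation}

Fix $i$, and put $Z^+=\E[W_\F(X+i)]$, where $X\sim\mu_\bp$ is a subset of $V-i$. Lemma~\ref{lem:W}(i) and (iii) give $Z_0\le Z^+\le Z_1$. Splitting according to whether $i$ is present, we have
$$
1-x_i=\frac{(1-p_i)Z_0}Z,\qquad x_i=\frac{p_iZ^+}Z,\qquad
1-y_i=\frac{(1-t_i)\alpha_0}\alpha,\qquad y_i=\frac{t_i\alpha_1}\alpha.
$$
Since $Z=(1-p_i)Z_0+p_iZ^+\le Z^+$, we have $x_i\ge p_i$. Neither $\F_0$ nor $\F_1$ contains the empty set, so the induction hypothesis gives $Z_0\alpha_0\le1$ and $Z_1\alpha_1\le1$. With~\eqref{eq:assume}, this yields
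\begin{align}
(1-x_i)(1-y_i)&=(1-p_i)(1-t_i)\,\frac{Z_0\alpha_0}{Z\alpha}\le(1-p_i)(1-t_i),\label{eq:deletion}\\
x_iy_i&=p_it_i\,\frac{Z^+\alpha_1}{Z\alpha}\le p_it_i\,\frac{Z_1\alpha_1}{Z\alpha}\le p_it_i.\notag
\end{align}
By Lemma~\ref{lem:swap}, either the inequalities in~\eqref{eq:swapped} hold for $i$, or $(x_i,y_i)=(p_i,t_i)$.

Suppose that $(x_i,y_i)=(p_i,t_i)$. Then equality holds in~\eqref{eq:deletion}, so $Z_0\alpha_0=Z\alpha\ge1$. By the equality case of the induction hypothesis, $\F_0$ is generated by singletons. It contains no singleton, so $\F_0=\varnothing$ and $\alpha_0=1$. Also $y_i=t_i$ gives $\alpha=\alpha_0=1$. As $\mu_\bt$ has full support, this means that $\F=\varnothing$, contrary to our assumption. This proves~\eqref{eq:swapped}.

We now apply Lemma~\ref{lem:entropy} twice. With $f=W_\F$ and $\mu=\mu_\bp$, Lemma~\ref{lem:W}(iv) gives
$$
\log Z\le\sum_{i\in V}\Bigl(\frac{x_i}2\log\frac1{p_i}-d(x_i\|p_i)\Bigr).
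$$
With $f$ the indicator of $2^V\setminus\F$ and $\mu=\mu_\bt$, we get
$$
\log\alpha\le-\sum_{i\in V}d(y_i\|t_i).
$$
Adding these two bounds, we obtain
$$
\log(Z\alpha)\le\sum_{i\in V}\Bigl(\frac{x_i}2\log\frac1{p_i}-d(x_i\|p_i)-d(y_i\|t_i)\Bigr).
$$
Every term is negative, by~\eqref{eq:swapped} and Lemma~\ref{lem:numeric}, and $V$ is nonempty. Thus $Z\alpha<1$, which contradicts~\eqref{eq:assume} and completes the induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:split}}

The next lemma replaces a random set and its complement by two independent random sets.

\begin{lemma}\label{lem:decouple}
For $i\in V$, let $0<p_i<1$ and $t_i=\frac{1-p_i}{2-p_i}$. Let $B,G:2^V\to\mathbb R$ satisfy
\begin{equation}\label{eq:BG}
p_iB(X+i)\le B(X)\qquad\text{and}\qquad G(X+i)\le G(X)
\end{equation}
whenever $i\notin X$. Then
$$
\E_{X\sim\mu_\bp}[B(X)\,G(V\setminus X)]\le\E_{X\sim\mu_\bp}[B(X)]\cdot\E_{Y\sim\mu_\bt}[G(Y)].
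$$
\end{lemma}

\begin{proof}
We use induction on $|V|$; the case $V=\varnothing$ is trivial. Fix $i\in V$, and write $p=p_i$ and $t=t_i$. For $X,Y\subseteq V-i$, put
$$
\bar B(X)=(1-p)B(X)+pB(X+i),\qquad \bar G(Y)=(1-t)G(Y)+tG(Y+i).
$$
These functions satisfy~\eqref{eq:BG} on $V-i$. Expanding the products and using the definition of $t$ gives the identity
\begin{multline*}
\bar B(X)\bar G(Y)-\bigl(pB(X+i)G(Y)+(1-p)B(X)G(Y+i)\bigr)\\
=t\,\bigl(B(X)-pB(X+i)\bigr)\bigl(G(Y)-G(Y+i)\bigr).
\end{multline*}
Its right-hand side is nonnegative by~\eqref{eq:BG}. Take $Y=(V-i)\setminus X$, and average over $X\sim\mu_\bp$ on $V-i$. The subtracted term then averages to the left-hand side of the lemma. That side is therefore at most $\E[\bar B(X)\bar G((V-i)\setminus X)]$, and the induction hypothesis finishes the proof.
\end{proof}

By Lemma~\ref{lem:W}(i), we may take $B=W_\F$ and let $G$ be the indicator of $2^V\setminus\F$. This proves~\eqref{eq:folded}.

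\begin{proof}[Proof of Theorem~\ref{thm:split}]
We may assume that $\U\ne\varnothing$. Let $\F$ be the family of transversals of $\U$. It is increasing and does not contain $\varnothing$.

Let $X\in\U$. The set $[n]\setminus X$ is disjoint from $X$, so it is not in $\F$. Moreover, $X$ contains pairwise disjoint sets $A_1,\dots,A_k\in\F$. The values $p(A_j)$ are attained at $k$ distinct elements, so $\prod_jp(A_j)\le p_1\cdots p_k$. Hence $W_\F(X)\ge1/(p_1\cdots p_k)$. By~\eqref{eq:folded} and Theorem~\ref{thm:main},
$$
\frac{\mu_\bp(\U)}{p_1\cdots p_k}\le\E_{X\sim\mu_\bp}\bigl[W_\F(X)\,\one_{\{[n]\setminus X\notin\F\}}\bigr]\le1.
$$

If equality holds, then it holds in~\eqref{eq:main}. So the minimal members of $\F$ are the singletons of some set $T$. Since $\F$ has $k$ pairwise disjoint members, $|T|\ge k$. Each $\{i\}$ with $i\in T$ is a transversal, so every member of $\U$ contains $T$. It follows that
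$$
p_1\cdots p_k=\mu_\bp(\U)\le\prod_{i\in T}p_i\le p_1\cdots p_k.
$$
This forces $|T|=k$, $\prod_{i\in T}p_i=p_1\cdots p_k$ and $\U=\{X:T\subseteq X\}$. Conversely, every such family is $k$-split and attains the bound.
\end{proof}

\section{The Erd\H os--Kleitman conjecture}\label{sec:EK}

The link between saturation and disjoint occurrence is due to Buci\'c, Letzter, Sudakov and Tran~\cite{BLST}. We give the short argument in the form we need.

\begin{prop}\label{prop:saturated}
Let $n\ge s-1\ge1$, and let $\F\subseteq2^{[n]}$ be $s$-saturated. Then
$$
\U(\F)=\{X\subseteq[n]:[n]\setminus X\notin\F\}
$$
is $(s-1)$-split.
\end{prop}

\begin{proof}
We first show that every $X\in\U(\F)$ contains $s-1$ pairwise disjoint members of $\F$. If $X\ne[n]$, this holds because adding $[n]\setminus X$ to $\F$ creates $s$ pairwise disjoint members. It then holds for $X=[n]$ as well, unless $[n]$ is the only member of $\U(\F)$. In that case $\F$ contains all singletons, and there are at least $s-1$ of them.

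Next, every $A\in\F$ is a transversal of $\U(\F)$. Indeed, if $A$ were disjoint from some $X\in\U(\F)$, then $A$ and the $s-1$ members inside $X$ would be pairwise disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EK}]
The set $[n]\setminus A$ has law $\mu_\bp$, so $\Prb[A\notin\F]=\mu_\bp(\U(\F))$. Apply Proposition~\ref{prop:saturated} and Theorem~\ref{thm:split} with $k=s-1$. For the equality case, note that $\U(\F)=\{X:T\subseteq X\}$ if and only if $\F=\F_T$.
\end{proof}

To pass from a biased measure to a single layer, we use the Kruskal--Katona theorem, as in the work of Ellis, Keller and Lifshitz~\cite{EKL}.

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
Put $\ell=m-k$ and $p=1/6$, and suppose that $|\U|>\binom{n-k}\ell$. A transversal of $\U$ is also a transversal of $\U^\uparrow$. Thus $\U^\uparrow$ is $k$-split, and Theorem~\ref{thm:split} gives $\mu_p(\U^\uparrow)\le p^k$.

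Let $\mathcal L$ consist of the first $\binom{n-k}\ell+1$ sets of $\binom{[n]}m$ in the lexicographic order. These are the $m$-sets containing $[k]$, together with $[m+1]\setminus\{k\}$. The family $\mathcal L^\uparrow$ contains all sets of size at least $m$ that contain $[k]$. It also contains all sets that contain $[m+1]\setminus\{k\}$ and omit $k$. Let $N$ be binomial with parameters $n-k$ and $p$. Theorem~\ref{thm:KK} gives
$$
p^k\ge\mu_p(\U^\uparrow)\ge\mu_p(\mathcal L^\uparrow)\ge p^k\,\Prb[N\ge\ell]+(1-p)p^m.
$$
Dividing by $p^k$, we find that
$$
\Prb[N\le\ell-1]\ge\frac56\cdot6^{-\ell}.
$$
On the other hand, $(31/36)^{24}<1/36$ and $n-k\ge24\ell$. Markov's inequality therefore gives
$$
\Prb[N\le\ell-1]\le6^{\ell-1}\,\E[6^{-N}]=6^{\ell-1}\Bigl(\frac{31}{36}\Bigr)^{n-k}\le\frac16\cdot6^{-\ell},
$$
a contradiction.

For the last assertion, observe that a subfamily of a $k$-split family is $k$-split. By Proposition~\ref{prop:saturated}, the bound therefore applies to the $m$-sets in $\U(\F)$ whenever $\F$ is $(k+1)$-saturated.
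\end{proof}

\section{Sharpness and further consequences}\label{sec:sharp}

\paragraph{Sharpness.}
The bounds in Theorems~\ref{thm:EK}, \ref{thm:split} and~\ref{thm:main} are attained, as their equality cases show. In Theorem~\ref{thm:split}, it is not enough to assume that $\U$ is $k$-intersecting. The family $\{X:|X\cap[k+2]|\ge k+1\}$ is $k$-intersecting, and its measure
$$
(k+2)p^{k+1}(1-p)+p^{k+2}
$$
exceeds $p^k$ whenever $1/(k+1)<p<1$.

We do not expect the constant $1/6$ to be optimal. However, it cannot be replaced by $1/2$ in Theorem~\ref{thm:split}.

\begin{prop}\label{prop:pentagon}
For infinitely many $k$, there is a $k$-split family $\U$ with
$$
\mu_{1/2}(\U)\ge\frac{(17/16)^{k/2}}{k+1}\cdot2^{-k}.
$$
\end{prop}

\begin{proof}
Let the ground set be the vertex set of $r$ disjoint $5$-cycles. Let $\U_j$ consist of the vertex covers that induce a subgraph with matching number $j$. Every edge meets every vertex cover, so $\U_j$ is $j$-split.

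A $5$-cycle has eleven vertex covers. Five of them have size $3$ and induce matching number $1$. The other six have size at least $4$ and induce matching number $2$. Since the cycles are disjoint,
$$
\sum_{j=r}^{2r}2^j\mu_{1/2}(\U_j)=\Bigl(\frac{5\cdot2+6\cdot4}{32}\Bigr)^r=\Bigl(\frac{17}{16}\Bigr)^r.
$$
Thus some $k$ with $r\le k\le2r$ satisfies
$$
2^k\mu_{1/2}(\U_k)\ge\frac{(17/16)^r}{r+1}\ge\frac{(17/16)^{k/2}}{k+1}.
$$
Now let $r$ tend to infinity.
\end{proof}

This is not a counterexample to the Erd\H os--Kleitman conjecture, since the $k$-split condition is weaker than coming from a $(k+1)$-saturated family. It shows that a proof for the uniform measure must use more than Proposition~\ref{prop:saturated}.

\paragraph{Maximum matchings and Chv\'atal's conjecture.}
Let $\mathcal H$ be a family of nonempty subsets of $[n]$ with matching number $k\ge1$. Let $\U_{\mathcal H}$ be the family of sets that contain $k$ pairwise disjoint members of $\mathcal H$. Each member of $\mathcal H$ meets each member of $\U_{\mathcal H}$, so $\U_{\mathcal H}$ is $k$-split. Theorem~\ref{thm:split} thus gives the following statement about random induced subhypergraphs.

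\begin{cor}\label{cor:matching}
Let $\mathcal H$ have matching number $k$, and keep each vertex independently with probability $p\le1/6$. The subhypergraph induced by the kept vertices has matching number $k$ with probability at most $p^k$.
\end{cor}

It is natural to ask whether every nonnegative decreasing function $\omega$ on $2^{[n]}$ satisfies
\begin{equation}\label{eq:question}
\sum_{X\in\U_{\mathcal H}}\omega(X)\le\max_{|T|=k}\ \sum_{X\supseteq T}\omega(X).
\end{equation}
For $k=1$, this is Kleitman's weighted form of Chv\'atal's conjecture, proved in~\cite{CLL}. For constant $\omega$, it is equivalent to the Erd\H os--Kleitman conjecture, because $\mathcal H$ extends to a $(k+1)$-saturated family. Taking $p_i=w_i/(1+w_i)$ in Theorem~\ref{thm:split} proves~\eqref{eq:question} for every $k$ and every product weight $\omega(X)=\prod_{i\in X}w_i$ with $0<w_i\le1/5$.

\begin{thebibliography}{99}
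\small

\bibitem{AK}
R.~Ahlswede and L.~H. Khachatrian.
The complete intersection theorem for systems of finite sets.
\emph{European J. Combin.}, 18:125--136, 1997.

\bibitem{BaronKahn}
J.~D. Baron and J.~Kahn.
A natural extension of the BK inequality.
arXiv:1905.02883, 2019.

\bibitem{BK}
J.~van den Berg and H.~Kesten.
Inequalities with applications to percolation and reliability.
\emph{J. Appl. Probab.}, 22:556--569, 1985.

\bibitem{BLST}
M.~Buci\'c, S.~Letzter, B.~Sudakov and T.~Tran.
Minimum saturated families of sets.
\emph{Bull. Lond. Math. Soc.}, 50:725--732, 2018.

\bibitem{CLL}
F.~Chang, H.~Liu and M.~Liu.
A proof of Chv\'atal's conjecture via a sharp correlation inequality.
arXiv:2609.19123, 2026.

\bibitem{EFF}
D.~Ellis, Y.~Filmus and E.~Friedgut.
Chv\'atal's conjecture: a proof from The Book.
arXiv:2609.28404, 2026.

\bibitem{EKL}
D.~Ellis, N.~Keller and N.~Lifshitz.
Stability versions of Erd\H os--Ko--Rado type theorems via isoperimetry.
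\emph{J. Eur. Math. Soc.}, 21:3857--3902, 2019.

\bibitem{EK}
P.~Erd\H os and D.~J. Kleitman.
Extremal problems among subsets of a set.
\emph{Discrete Math.}, 8:281--294, 1974.

\bibitem{FFFLO}
P.~C. Fishburn, P.~Frankl, D.~Freed, J.~C. Lagarias and A.~M. Odlyzko.
Probabilities for intersecting systems and random subsets of finite sets.
\emph{SIAM J. Algebraic Discrete Methods}, 7:73--79, 1986.

\bibitem{FT}
P.~Frankl and N.~Tokushige.
\emph{Extremal Problems for Finite Sets}.
American Mathematical Society, 2018.

\bibitem{Friedgut}
E.~Friedgut.
On the measure of intersecting families, uniqueness and stability.
\emph{Combinatorica}, 28:503--528, 2008.

\bibitem{GWX}
G.~Ge, J.~Wang and Z.~Xu.
Improvement on the Erd\H os--Kleitman conjecture via the KKL theorem.
arXiv:2603.18948, 2026.

\bibitem{Grimmett}
G.~Grimmett.
\emph{Percolation}.
Springer, second edition, 1999.

\bibitem{Katona}
G.~O.~H. Katona.
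A theorem of finite sets.
In \emph{Theory of Graphs (Proc. Colloq., Tihany, 1966)}, pages 187--207. Academic Press, 1968.

\bibitem{Keevash}
P.~Keevash.
On Kahn's flow conjecture.
arXiv:2609.23595, 2026.

\bibitem{Kruskal}
J.~B. Kruskal.
The number of simplices in a complex.
In \emph{Mathematical Optimization Techniques}, pages 251--278. University of California Press, 1963.

\bibitem{Reimer}
D.~Reimer.
Proof of the van den Berg--Kesten conjecture.
\emph{Combin. Probab. Comput.}, 9:27--32, 2000.

\bibitem{Tal94}
M.~Talagrand.
Some remarks on the Berg--Kesten inequality.
In \emph{Probability in Banach Spaces, 9}, pages 293--297. Birkh\"auser, 1994.

\bibitem{Tal95}
M.~Talagrand.
Concentration of measure and isoperimetric inequalities in product spaces.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 81:73--205, 1995.

\bibitem{Wilson}
R.~M. Wilson.
The exact bound in the Erd\H os--Ko--Rado theorem.
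\emph{Combinatorica}, 4:247--257, 1984.

\end{thebibliography}

\end{document}
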